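# Metal-Insulator Transition in Kondo Lattices with Nearest-Neighbor Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled spin-1/2 Kondo lattice on any bipartite graph is an insulator for every coupling $J\neq0$, of either sign, once an arbitrarily weak staggered field acts on the impurity spins. The field does not act on the conduction electrons, which remain free at $J=0$. Our lower bound on the charge gap and the spin gap is explicit and independent of the lattice size. The field can be replaced by a rotation-invariant exchange of infinite range and strength $g$ between the impurities. The nearest-neighbor chain is then insulating for all $J\neq0$ and all $g>0$, and any bipartite lattice is insulating for $0<|J|<g/6$. For the unperturbed chain, we show that a finite staggered susceptibility implies both gaps.

---

The Kondo lattice, a conduction band coupled to one localized spin per site, is the standard model of heavy-fermion metals and Kondo insulators [1]. At half-filling, numerical work finds a charge gap at every coupling studied, both on the chain [2] and on the square lattice [3]. The metal is therefore believed to be unstable against any $J\neq0$.

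Wang and Gruber [4] obtained this transition exactly by letting the electrons hop with equal amplitude between all pairs of sites. In their model all but one of the band levels are degenerate, and the thermodynamics reduces to that of independent sites. A dispersive band can be treated when the exchange is of Ising form, because the spins are then static [5].

Less is known with a dispersive band and quantum spins. Lieb's spin-reflection positivity [6] determines the spin of the ground state [7]. Tian [8] used it to bound the charge gap below by the spin gap, but gave no bound on either. Perturbation theory [9] gives a gap at large positive $J$, and Grover's recent proof of the Mott gap [10] also requires strong coupling. At arbitrary coupling, a gap can be obtained from a field that acts on every degree of freedom. Examples are the mass inequality of Vafa and Witten [11] and the gap bounds for Lee-Yang spin Hamiltonians [12]. A Lee-Yang theorem for fermions, which covers the Hubbard model in a staggered field, has been proved by Rayudu, Misawa, Zhao and Takahashi [13]. However, a staggered field on the electrons gaps the band already at $J=0$, so it says nothing about the transition.

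In this work we establish the transition with arbitrary bipartite hopping, in any dimension. The price is an arbitrarily weak perturbation that involves only the impurity spins. The main new step is an inequality showing that a spin excitation cannot avoid the impurities, at any $J\ne0$.

Let $\Lambda$ be a connected bipartite graph with $L$ sites and sublattice signs $\epsilon_x=\pm1$. The Kondo lattice Hamiltonian is

$$H_0=\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+J\sum_x\vec s_x\cdot\vec S_x .\tag{1}$$

Here $\vec s_x$ is the electron spin and $\vec S_x$ is a spin 1/2. The matrix $t_{xy}$ is real, symmetric, and nonzero exactly on the edges. We put $w=\max_x\sum_y|t_{xy}|$. With the staggered impurity moment $\vec M=\sum_x\epsilon_x\vec S_x$, we consider

$$H(h)=H_0-hM^z,\qquad H_g=H_0-\frac{g}{2L}\vec M^2 .\tag{2}$$

The second Hamiltonian keeps all the symmetries of $H_0$ on a periodic lattice. In both, the electrons are free at $J=0$, and on a hypercubic lattice they form a metal.

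Let $E(N)$ be the lowest energy with $N$ electrons. As in Ref. [4], an insulator is identified by a jump of the chemical potential, $\delta\mu=E(L+1)+E(L-1)-2E(L)$, or by the corresponding kink of the energy density. We prove three statements for $J\neq0$. The word "ring" means the uniform nearest-neighbor periodic chain with even $L\ge4$.

**(A)** For $h>0$, the ground state of $H(h)$ is unique and half filled. If $S_0$ is its total $S^z$, the lowest energy in each sector obeys

$$E(N,S^z)\ge E(L)+\gamma\max\Big\{\tfrac12|N-L|,\ |S^z-S_0|\Big\},\qquad \gamma=\frac{h|J|}{64D},\tag{3}$$

where $D=|J|+w+h$. In particular $\delta\mu\ge\gamma$.

**(B)** On the ring, let $m(h)=\langle M^z\rangle/L$ in the ground state. Given $h_0$ and $\chi_0$, there is $\gamma_*>0$, depending only on $J,w,h_0,\chi_0$, such that (3) holds with $\gamma_*$ in place of $\gamma$ whenever $0<h\le h_0$ and $m(h)\le\chi_0h$.

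**(C)** The lowest energies of $H_g$ obey

$$E_g(N)\ge E_g(L)+\mu_*|N-L|-CL^{1/3},\tag{4}$$

where $\mu_*>0$ and $C$ depend only on $J,g,w$. This holds on the ring for every $g>0$, and on every bipartite graph for $g>6|J|$.

We begin with the matrix representation of Refs. [6-8], writing $H=H(h)$. Represent each impurity by a singly occupied fermion orbital, so that there are $2L$ orbitals $j$. Let $\eta_j=\epsilon_x$ for the impurity orbital at $x$, and $\eta_j=-\epsilon_x\,\mathrm{sgn}J$ for the conduction orbital. Define $d_j^\dagger$ as $\eta_j$ times the down-spin annihilation operator.

Consider the state with up spins in a set $I$ and $d$ particles in a set $I'$, the up-spin operators standing to the left. We map it to the matrix $(-1)^{|I|(|I|-1)/2}|I\rangle\langle I'|$ on a Fock space of spinless fermions $a_j$. At site $x$ we write $a_x,n_x$ for the conduction orbital and $f_x,n^f_x$ for the impurity orbital. The physical states form the space $\mathcal K$ of matrices that commute with every $n_x^f$, with scalar product $\langle X,X'\rangle=\mathrm{Tr}\,X^\dagger X'$.

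The $z$ component of the spin of orbital $j$ acts as $X\mapsto\frac12\{n_j-\frac12,X\}$. Its raising operator is $\eta_j\mathcal R_j$, where

$$\mathcal R_jX=a_j^\dagger Xa_j,\qquad \mathcal R_j^*X=a_jXa_j^\dagger,\qquad \mathcal Y_j=\mathcal R_j+\mathcal R_j^* .\tag{5}$$

We denote $\mathcal R_j$ by $\mathcal A_x$ for a conduction orbital and by $\mathcal S_x$ for an impurity. With $\ell_x=a_x^\dagger f_x$,

$$HX=KX+XK-\frac{|J|}{2}\sum_x\big(\ell_xX\ell_x^\dagger+\ell_x^\dagger X\ell_x\big),\tag{6}$$

$$K=\sum_{x,y}t_{xy}a_x^\dagger a_y+\frac12\sum_x\Big[J\big(n_x-\tfrac12\big)-h\epsilon_x\Big]\big(n_x^f-\tfrac12\big).$$

By the Trotter formula, $e^{-uH}$ preserves the cone $\mathcal P$ of positive semidefinite matrices in $\mathcal K$ for $u\ge0$. So do the maps (5).

A matrix that takes $q$-particle vectors to $p$-particle vectors has $N-L=p-q$ and $S^z=(p+q)/2-L$. Let $E_{p,q}$ be the lowest energy in this sector, and let $E_p=E_{p,p}$. Compare the energy of $X$ with the mean of the energies of $(XX^\dagger)^{1/2}$ and $(X^\dagger X)^{1/2}$. The $K$ terms agree, and by the Schwarz inequality the last term of (6) is no larger in the mean. This gives Tian's inequality [8],

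$$E_{p,q}\ge\tfrac12(E_p+E_q),\tag{7}$$

and shows that $|X|$ is a ground state whenever $X$ is a ground state of a sector $(p,p)$.

Such a ground state $W\in\mathcal P$ is strictly positive on the $p$-particle space. Indeed, apply the eigenvalue equation to a vector in the kernel of $W$. Its expectation value shows that the kernel is invariant under $\ell_x$ and $\ell_x^\dagger$, and the equation then gives invariance under $K$. The kernel is also invariant under $n_x^f$, hence under $n_x=n_x^f+[\ell_x,\ell_x^\dagger]$. Commutators of these operators generate every $a_j^\dagger a_k$, so the kernel is trivial.

Applied to $|X|\pm X$, this shows that every Hermitian ground state is definite. The normalized ground state $W_p>0$ is therefore unique, and $\langle W_{p+1},\mathcal R_jW_p\rangle>0$ for all $j$.

Positivity alone is not enough for our purpose. We also need a Lee-Yang property, of the kind known for quantum spins [14] and for fermions [13], and we derive the version that we use.

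Let $\Gamma(Z)$ be the second quantization of a $2L\times2L$ matrix $Z$, and let $d\Gamma(A)=\sum A_{jk}a_j^\dagger a_k$. Call a number-conserving matrix $X$ *stable* if

$$P_X(Z)=\mathrm{Tr}\,\Gamma(Z)X\neq0\quad\text{whenever } Z+Z^\dagger>0 .$$

The $\Gamma(Z)$ span the number-conserving matrices. By Hurwitz's theorem, a limit of stable matrices is thus stable or zero. Consequently, an injective limit of stability-preserving maps preserves stability. Three kinds of maps have this property.

(i) Consider the generator

$$\mathcal GX=\sum_j(\nu_j^+\mathcal R_j+\nu_j^-\mathcal R_j^*)X+d\Gamma(A)X+X\,d\Gamma(B).\tag{8}$$

Then $e^{s\mathcal G}$ preserves stability for $s\ge0$, provided that for all vectors $\xi,\zeta$

$$\sum_j\big(\mathrm{Re}\,\nu_j^-|\xi_j|^2+\mathrm{Re}\,\nu_j^+|\zeta_j|^2\big)+\mathrm{Re}\,\big(\xi,(B-A^\dagger)\zeta\big)\ge0 .\tag{9}$$

To see this, let $\Pi_j$ be the one-particle projector on orbital $j$. The matrix $a_j^\dagger\Gamma(Z)a_j$ is the derivative of $\Gamma$ in the direction $\Pi_j$. The matrix $a_j\Gamma(Z)a_j^\dagger$ equals $Z_{jj}\Gamma(Z)$ minus the derivative in the direction $Z\Pi_jZ$. Hence $P_{e^{s\mathcal G}X}(Z)$ is a nonzero multiple of $P_X(Z(s))$, where $Z(0)=Z$ and

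$$\dot Z=\nu^--Z\nu^+Z+ZA+BZ .$$

The solution is $Z_2Z_1^{-1}$, with $\dot Z_1=\nu^+Z_2-AZ_1$, $\dot Z_2=\nu^-Z_1+BZ_2$, $Z_1(0)=1$ and $Z_2(0)=Z$. By (9), the Hermitian part of $Z_1^\dagger Z_2$ is nondecreasing. So $Z_1$ stays invertible and $Z(s)+Z(s)^\dagger>0$.

Special cases are the maps $X\mapsto e^{d\Gamma(A)}Xe^{d\Gamma(A)^\dagger}$, and the maps $1+b\mathcal R_j$ and $1+b\mathcal R_j^*$ for $\mathrm{Re}\,b\ge0$.

(ii) Let $Q=\mathcal Y_j^2$, the projector onto the matrices that commute with $n_j$. Then $Q+r(1-Q)$ preserves stability for $0<r\le1$.

Let $X$ be stable and put $Q_\pm=(Q\pm\mathcal Y_j)/2$. Denote by $k_\pm$ and $k_0$ the values of $P_{Q_\pm X}$ and $P_{(1-Q)X}$ at $Z$. By (i), applied to $e^{u\mathcal Y_j}$ with $\mathrm{Re}\,u\ge0$, the polynomial $k_+z^2+k_0z+k_-$ has no zero with $|z|\ge1$. The matrix $Q_+X$ is a limit of stable matrices with trace $\mathrm{Tr}X\neq0$, so $k_+\ne0$.

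Both roots therefore lie in the open unit disc. By the Schur-Cohn test, this is equivalent to

$$|\bar k_+k_0-k_-\bar k_0|<|k_+|^2-|k_-|^2 .$$

The inequality survives $k_0\to rk_0$, so $k_++rk_0+k_-\neq0$, as claimed.

(iii) The map $e^{-uJ\vec s_x\cdot\vec S_x}$ preserves stability on $\mathcal K$ for $u\ge0$. We obtain it as a Kondo limit of (ii).

Take $\kappa=1$ for $J<0$ and $\kappa=i$ for $J>0$. Drop the index $x$ and put

$$\tilde n=e^{\lambda\kappa(\ell-\ell^\dagger)}n^fe^{-\lambda\kappa(\ell-\ell^\dagger)}=n^f+\lambda\kappa(\ell+\ell^\dagger)+O(\lambda^2),$$

$$\delta(\lambda)X=\tilde nX-X\tilde n^\dagger,\qquad \delta(\lambda)=\delta_0+\lambda\delta_1+\lambda^2\delta_2+\cdots .$$

Here $\delta_0^2=1-Q$, with $Q$ taken at the impurity orbital. The map $e^{-u\delta(\lambda)^2}$ is a map of type (ii) conjugated by maps of type (i). By the Trotter formula, stability is preserved by the semigroup whose generator is minus

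$$\frac{\delta(\lambda)^2+\delta(-\lambda)^2}{2\lambda^2}=\frac{1-Q}{\lambda^2}+\delta_1^2+\delta_0\delta_2+\delta_2\delta_0+O(\lambda^2).$$

As $\lambda\to0$, this semigroup converges on $\mathcal K$ to $e^{-uQ\delta_1^2Q}$. Using $(\ell+\ell^\dagger)^2=\frac12-2(n-\frac12)(n^f-\frac12)$ and (6), one finds $\frac14|J|\,Q\delta_1^2Q=J\vec s\cdot\vec S-J/4$. This proves (iii).

It follows from (i) and (iii) that $e^{-uH}$ preserves stability on $\mathcal K$. We draw three consequences.

First, $E_p$ is convex in $p$. For $\mathrm{Re}\,z>0$ the matrix $\Gamma(z1)$ is stable, since $P_{\Gamma(z1)}(Z)=\det(1+zZ)$. Let $1_p$ be the identity on the $p$-particle space. Then

$$\sum_p(zz')^p\langle1_p,e^{-uH}1_p\rangle\neq0\qquad(\mathrm{Re}\,z,\ \mathrm{Re}\,z'>0).$$

This polynomial in $zz'$ has only negative real zeros, so its coefficients are log-concave by Newton's inequalities. Letting $u\to\infty$ gives the convexity.

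Second, let $\mathcal T$ be a stability-preserving map of $\mathcal K$ that depends analytically on parameters in a connected open set. Let $X$ be either $e^{-s(H-E_p)}\mathcal R_kW_p$, with $s\ge0$, or $W_{p+1}$. Then

$$\langle W_p,\mathcal TW_p\rangle+b'\langle X,\mathcal TW_p\rangle\tag{10}$$

has no zero for $\mathrm{Re}\,b'>0$, unless it vanishes identically.

For the proof, take the projector $\Xi$ on an occupation basis vector with $p$ particles. It is stable, and it is a limit of multiples of matrices $\Gamma(Z)$ with $Z>0$. Therefore

$$\mathrm{Tr}\big[\Xi\,e^{-uH}(1+b'\mathcal R_k^*)e^{-s(H-E_p)}\mathcal Te^{-uH}\Xi\big]$$

is a limit of zero-free functions. The normalized limit $u\to\infty$ gives (10) for the first choice of $X$. The further limit $s\to\infty$, with $b'$ rescaled by a positive factor, gives the second.

Third, we obtain a four-point inequality of Newman's type [15]. For the same $X$, and $W=W_p$, define the nonnegative amplitudes

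$$\alpha_x=\langle X,\mathcal A_xW\rangle,\qquad\beta_x=\langle X,\mathcal S_xW\rangle,\qquad F_x=\langle X,\mathcal S_x(\mathcal A_x\mathcal A_x^*+\mathcal A_x^*\mathcal A_x)W\rangle .$$

In (10), take $\mathcal T=(1+y\mathcal S_x)(1+y\mathcal A_x)(1+y\mathcal A_x^*)$ and $b'=\lambda y$ with $\lambda>0$. The result is

$$1+\big[\lambda(\alpha_x+\beta_x)+e_x+\rho_x\big]y^2+\lambda F_x^{(1)}y^4 .$$

Here $F_x^{(1)}$ is the first term of $F_x$, $e_x=\langle W,\mathcal S_x\mathcal A_x^*W\rangle\le\frac12$, and $\rho_x$ is the probability that the conduction orbital holds a single electron with spin up.

The zeros in $y$ are imaginary, so the discriminant in $y^2$ is nonnegative. Optimizing $\lambda$ gives $F_x^{(1)}\le(e_x+\rho_x)(\alpha_x+\beta_x)$. Exchanging the last two factors of $\mathcal T$ treats the second term of $F_x$, with spin down in place of spin up. Adding the two bounds,

$$F_x\le2(\alpha_x+\beta_x).\tag{11}$$

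Being linear in $X$, this extends to positive sums and integrals of the allowed $X$.

We now come to the main estimate. Let $X\in\mathcal P$ be a nonzero matrix in the sector $(p+1,p+1)$ that satisfies (11). Suppose that $(H-E_p)X=\pm X'$ with $X'\in\mathcal P$. Put $\alpha=\sum_x\alpha_x$, $\beta=\sum_x\beta_x$ and $\sigma=\alpha+\beta$. Let $\sigma'$ be the same sum with $X'$ in place of $X$. We claim that

$$\sigma'\le\frac{|J|}{64}\,\sigma\quad\Longrightarrow\quad\beta\ge\frac{|J|}{64D}\,\sigma .\tag{12}$$

Fix $x$ and let $V(u)=e^{-u(H-E_p)}\,2S_x^zW$. The matrices $W\pm2S_x^zW$ lie in $\mathcal P$, and the evolution preserves $\mathcal P$ and fixes $W$. Hence $-W\le V(u)\le W$ for all $u\ge0$, and likewise $-W\le2S_x^zV(u)\le W$.

Any $V$ between $-W$ and $W$ has the form $W^{1/2}CW^{1/2}$ with $\|C\|\le1$. So, for arbitrary Fock-space operators $O_1,O_2$,

$$|\langle X,O_1VO_2^\dagger\rangle|^2\le\langle X,O_1WO_1^\dagger\rangle\,\langle X,O_2WO_2^\dagger\rangle ,\tag{13}$$

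and the same holds with $X'$. Writing $\langle\mathcal O\rangle_u=\langle X,\mathcal OV(u)\rangle$, we have

$$\frac{d}{du}\langle\mathcal O\rangle_u=\big\langle[H,\mathcal O]\big\rangle_u\mp\langle X',\mathcal OV(u)\rangle .$$

The spin algebra gives the two commutators that we need:

$$[H,\mathcal S_x]=|J|\,\mathcal A_xS_x^z+Js_x^z\mathcal S_x-h\epsilon_x\mathcal S_x,\tag{14}$$

$$[H,\mathcal A_xS_x^z]=\mathcal B_xS_x^z+\frac J4\mathcal A_x+\frac{|J|}4\mathcal S_x(\mathcal A_x\mathcal A_x^*+\mathcal A_x^*\mathcal A_x),\tag{15}$$

where $\mathcal B_xV=\sum_yt_{xy}(a_y^\dagger Va_x+a_x^\dagger Va_y)$.

By (13) and (11), the three terms of (15) contribute at most $\sum_y|t_{xy}|\sqrt{\alpha_x\alpha_y}$, $|J|\alpha_x/4$ and $|J|(\alpha_x+\beta_x)/2$. Summing over $x$ and using the hypothesis of (12),

$$\sum_x\Big|\frac{d}{du}\langle\mathcal A_xS_x^z\rangle_u\Big|\le w\alpha+\tfrac34|J|\sigma+\tfrac12\sigma'\le D\sigma .$$

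At $u=0$ we have $\langle\mathcal A_xS_x^z\rangle_0=\alpha_x/2$. Therefore

$$\sum_x\langle\mathcal A_xS_x^z\rangle_u\ge\tfrac12\alpha-uD\sigma .\tag{16}$$

Next we integrate the equation for $\langle\mathcal S_x\rangle_u$. By (13), $|\langle\mathcal S_x\rangle_u|\le\beta_x$. For $O_1=(n_x-\frac12)f_x^\dagger$, the triangle inequality gives $\langle X,O_1WO_1^\dagger\rangle\le F_x/2$. Taking $O_2=f_x^\dagger$, we get $|\langle s_x^z\mathcal S_x\rangle_u|\le\sqrt{\beta_x(\alpha_x+\beta_x)}$. Equations (14) and (16) then yield

$$2\beta\ge u|J|\Big(\tfrac12\alpha-\tfrac12uD\sigma-\sqrt{\beta\sigma}\Big)-u(h\beta+\sigma').$$

Choose $u=1/(2D)$ and put $r=\beta/\sigma$. It follows that

$$\frac{15}{64}\le\sqrt r+\frac{5D}{|J|}\,r .$$

If $r<|J|/(64D)$, the right side is smaller than $13/64$. This proves (12).

The gap now follows from the rotation invariance of $H_0$. For the total raising operator $S^+$ we have $[H,S^+]=-h\sum_x\mathcal S_x$. Take $X=W_{p+1}$ and $\omega=E_{p+1}-E_p$. Then

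$$\omega\,\langle W_{p+1},S^+W_p\rangle=-h\beta,\qquad|\langle W_{p+1},S^+W_p\rangle|\le\sigma ,\tag{17}$$

and $\beta>0$. Here $\sigma'=|\omega|\sigma$. If $|\omega|\le|J|/64$, then (12) and (17) give $|\omega|\ge h\beta/\sigma\ge\gamma$. Otherwise $|\omega|>|J|/64\ge\gamma$.

Since $E_p$ is convex, it has a unique minimizer $p_0$, and $E_p\ge E_{p_0}+\gamma|p-p_0|$. Inserting this in (7) proves (A).

The mechanism is simple. By (17), a spin excitation pays the field energy in proportion to its amplitude on the impurities. By (12), spin-flip scattering keeps a definite fraction of the amplitude there. By (7), each added electron costs at least half as much as such an excitation.

We turn to the ring and prove (B). From here on, constants may depend on $J,w,h_0,\chi_0$, but not on $L$ or $h$.

A translation by one site, combined with a spin rotation by $\pi$ about the $y$ axis, commutes with $H$. It sends $p$ to $2L-p$, and sends $\mathcal R_j$ to $\mathcal R^*$ of the translated orbital. Thus $p_0=L$. By convexity and (7), it suffices to bound $\omega=E_{L+1}-E_L$ from below. We write $W=W_L$, $W'=W_{L+1}$ and $\bar H=H-E_L$.

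We first show that the full transverse susceptibility is bounded. Put $\mathcal S=\sum_x\mathcal S_x$ and $\mathcal R=\sum_j\mathcal R_j$. We have $\bar HS^+W=-h\mathcal SW$, $\bar HS^-W=h\mathcal S^*W$ and $[S^+,\mathcal S^*]=2M^z$. Therefore

$$\langle\mathcal SW,\bar H^{-1}\mathcal SW\rangle+\langle\mathcal S^*W,\bar H^{-1}\mathcal S^*W\rangle=\frac{2Lm(h)}{h}\le2\chi_0L .$$

Now apply (12) to $X=\bar H^{-1}\mathcal RW=\int_0^\infty e^{-s\bar H}\mathcal RW\,ds$, for which $X'=\mathcal RW$. The Schwarz inequality gives

$$\beta^2\le2\chi_0L\,\sigma,\qquad\sigma'^2\le\sigma\,\langle W,[\mathcal R^*,[H,\mathcal R]]W\rangle\le\mathrm{const}\cdot L\,\sigma .$$

If the hypothesis of (12) holds, the first bound gives $\sigma\le\mathrm{const}\cdot L$. If it fails, the second bound gives the same conclusion.

The correlation function $C_{jk}(s)=\langle W,\mathcal Y_je^{-|s|\bar H}\mathcal Y_kW\rangle$ is nonnegative and symmetric in $j,k$. By the symmetry of the ring, there is a constant $\chi$ such that for every $j$

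$$\sum_k\int_{-\infty}^{\infty}C_{jk}(s)\,ds\le\frac{4\sigma}{L}\le\chi .\tag{18}$$

To pass from (18) to a gap, we derive a substitute for the Simon-Lieb inequality [16]. The idea is to twist the spins slowly across an annulus in space-time.

Let $\bar a=\max_j\langle W',\mathcal R_jW\rangle>0$. Let the maximum be attained at the orbital $j_0$, whose site we take as the origin. Put $\|(x,s)\|=\max(|x|,|s|)$, where $|x|$ is the distance along the ring. Let $\mathbb A$ be the annulus $R\le\|(x,s)\|\le2R$. Counting both orbitals per site, its measure is at most $40R^2$.

Fix a small angle $\varphi>0$ and a large integer $n$, both to be chosen below. The annuli with $R=4,4^2,\dots,4^n$ are disjoint. We select one of them that carries at most $\chi/n$ of the sum (18) for $j=j_0$.

Let $\theta(x,s)$ equal 1 inside the annulus, $2-\|(x,s)\|/R$ on it, and 0 outside. Put $\nu=(w+1)\varphi/R$. Let $U_-$ and $U_+$ be the time-ordered propagators over $[-2R,0]$ and $[0,2R]$ generated by

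$$-\bar H+y\nu\sum_j1_{\mathbb A}(j,s)\big(e^{i\varphi\theta}\mathcal R_j+e^{-i\varphi\theta}\mathcal R_j^*\big).$$

With $\mathcal T=U_+(1+be^{i\varphi}\mathcal R_{j_0})U_-$, define

$$\tilde P(y,b,b')=\langle W,\mathcal TW\rangle+b'\langle W',\mathcal TW\rangle .$$

Let $P(y,b,b')$ be the same function with all phase factors omitted. Every term in the Dyson series of $P$ has a nonnegative coefficient. The corresponding term of $\tilde P$ differs from it only by a phase.

We claim that $\tilde P(1,b,b')$ has no zero for $\mathrm{Re}\,b,\mathrm{Re}\,b'>0$, unless it vanishes identically. Remove the phases by the time-dependent spin rotation

$$X\mapsto e^{i\varphi\Theta/2}Xe^{i\varphi\Theta/2},\qquad\Theta=\sum_j\theta(j,s)\,n_j .$$

This rotation is the identity at $s=\pm2R$, and it leaves the Kondo terms and the staggered field unchanged. Apart from the Kondo terms and a constant, the new generator has the form (8) with $\nu^\pm=\nu1_{\mathbb A}$.

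The matrix $B-A^\dagger$ has diagonal entries of modulus $\varphi|\partial_s\theta|$. Its bond entries have modulus $2|t_{xy}\sin[\varphi(\theta_x-\theta_y)/2]|$. It is thus supported in $\mathbb A$, with absolute row and column sums at most $\nu$. So (9) holds, $\mathcal T$ preserves stability, and the claim follows from (10).

The untwisted function obeys a Gaussian bound. For $b,b'>0$, the function $y\mapsto P(y,yb,yb')$ is even, entire, of exponential type, and equal to 1 at $y=0$. By (10), its zeros are imaginary. Its Hadamard product then shows, as in Ref. [15], that $P(1,b,b')$ is at most the exponential of its $y^2$ coefficient. Hence

$$P(1,b,b')\le\exp\big(v+v_1b+v_2b'+v_3bb'\big),\tag{19}$$

with

$$v\le20(w+1)^2\chi\varphi^2,\qquad v_1=\frac{\nu\chi}{n},\qquad v_2=40\nu R^2\bar a,\qquad v_3=\bar a\,e^{-2R\omega}.$$

Here $v$ and $v_3$ are the exact second-order coefficients, while $v_1$ and $v_2$ are upper bounds on theirs.

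Suppose that $v_1v_2\le\varphi^6v_3$. Rescale $b$ and $b'$ by positive factors into variables $z$ and $z'$ with $v_3bb'=zz'$ and equal linear coefficients. Then (19) becomes

$$\pi_0+\pi_1z+\pi_2z'+\pi_3zz'\le\exp\big[v+\varphi^3(z+z')+zz'\big],$$

where all $\pi_i\ge0$, $\pi_0\ge1+v$ and $\pi_3\ge1$. Evaluate this at $(z,z')=(0,0)$, $(\varphi^{-3},0)$, $(0,\varphi^{-3})$ and $(\varphi,\varphi)$. We find

$$\pi_0=1+O(\varphi^2),\qquad\pi_1,\pi_2=O(\varphi^3),\qquad\pi_3=1+O(\varphi^2),$$

with constants depending only on $w$ and $\chi$. Comparing the two Dyson series term by term, we obtain for $z=z'$ and $|z|\le2$

$$\tilde P=1+e^{i\varphi}z^2+O(\varphi^2).$$

By Rouché's theorem, $\tilde P$ vanishes at a point $z=ie^{-i\varphi/2}+O(\varphi^2)$. The real part of this point is $\sin(\varphi/2)+O(\varphi^2)$, which is positive once $\varphi$ is small in terms of $w$ and $\chi$. This contradicts the claim.

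With $\varphi$ so fixed, we must have $v_1v_2>\varphi^6v_3$. The factor $\bar a$ cancels, leaving

$$e^{-2R\omega}<\frac{40(w+1)^2\chi}{n\varphi^4}.$$

Choose $n$ so that the right side is at most $1/2$. Then $\omega>\gamma_*=(\ln2)/(2\cdot4^n)$, which proves (B).

Statement (B) also applies to the unperturbed chain, by letting $h\to0$ at fixed $L$. If the zero-field staggered susceptibility of the impurities is bounded in $L$, then $H_0$ has a charge gap and a spin gap that are uniform in $L$. The pure Kondo chain can thus fail to be an insulator at some $J\ne0$ only if this susceptibility diverges.

Finally, we consider the rotation-invariant Hamiltonian $H_g$, using Bogolubov's method of approximating Hamiltonians [17]. Let $\mathcal E(\mu,h)$ be the lowest eigenvalue of $H(h)-\mu(N-L)$. It is concave and even in $h$, hence nonincreasing for $h\ge0$. Put

$$\mathcal E_*=\min_{h\ge0}\Big[\mathcal E(0,h)+\frac{Lh^2}{2g}\Big].$$

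Completing the square gives $H_g\le H(h)+Lh^2/2g$. By (7), $H(h)$ has a half-filled ground state, so $E_g(L)\le\mathcal E_*$. In the other direction,

$$E_g(N)-\mu(N-L)\ge\min_{h\ge0}\Big[\mathcal E(\mu,h)+\frac{Lh^2}{2g}\Big]-CL^{1/3}.\tag{20}$$

To prove (20), regard $\vec h$ as a coordinate in $\mathbb R^3$, with conjugate momentum $\vec\pi$. By rotation invariance, the minimum in (20) is a lower bound for the operator

$$H_g-\mu(N-L)+\frac{L}{2g}\Big|\vec h-\frac gL\vec M\Big|^2 .$$

Take as a trial state $e^{-ig\vec\pi\cdot\vec M/L}(\psi\otimes\phi)$. Here $\psi$ is the lowest $N$-electron state of $H_g$, and $\phi$ is a centered Gaussian of width $L^{-1/3}$. The commutators of $\vec\pi\cdot\vec M/L$ with $H_g$ and with $\vec M$ are $O(|\vec\pi|)$ in norm. The unitary therefore changes $H_g$ by $O(|\vec\pi|)$, and turns $\vec h-g\vec M/L$ into $\vec h+O(|\vec\pi|/L)$. The excess energy is $O(L^{1/3})$, which gives (20).

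Call a field $h$ *gapped* if $\mathcal E(\mu,h)=\mathcal E(0,h)$ for all $|\mu|\le\mu_*$. At such a field, the bracket in (20) is at least $\mathcal E_*$. The same is true at any $h$ that lies below a gapped field $\bar h$ with $\mathcal E(0,\bar h)\ge\mathcal E_*$, because

$$\mathcal E(\mu,h)\ge\mathcal E(\mu,\bar h)=\mathcal E(0,\bar h).$$

If every $h>0$ is of one of these two types, (20) with $\mu=\pm\mu_*$ gives (4).

On a general graph, let $E_{\rm free}$ be the ground state energy of the band. Then $\mathcal E(0,0)\ge E_{\rm free}-\frac34|J|L$. Take a Néel state of the impurities, together with a Fermi sea or its spin-reversed image, whichever has nonpositive Kondo energy. At $h=g/2$, this trial state gives $\mathcal E_*\le E_{\rm free}-gL/8$.

For $g>6|J|$, put $\bar h=(g-6|J|)/4$. Then

$$\mathcal E(0,\bar h)\ge\mathcal E(0,0)-\tfrac12\bar hL\ge\mathcal E_* .$$

By (A), every $h\ge\bar h$ is gapped with $\mu_*=\gamma(\bar h)/2$, since $\gamma$ increases with $h$. This proves (4) for general graphs.

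On the ring, let $g>0$ be arbitrary. Use (B) with $h_0=g/4$ and $\chi_0=2/g$, and use (A) for $h\ge g/4$. Every $h>0$ with $m(h)\le2h/g$ is then gapped, with $\mu_*=\frac12\min\{\gamma_*,\gamma(g/4)\}$.

Suppose instead that $m(h)>2h/g$. Since $m$ is continuous for $h>0$ and $m\le\frac12$, there is a field $\bar h>h$ with $m(\bar h)=2\bar h/g$. This field is gapped. By concavity,

$$\mathcal E_*\le\mathcal E(0,2\bar h)+\frac{2L\bar h^2}{g}\le\mathcal E(0,\bar h)-L\,m(\bar h)\,\bar h+\frac{2L\bar h^2}{g}=\mathcal E(0,\bar h).$$

This completes the proof of (C). As $L\to\infty$, Eq. (4) gives a kink of the energy density at half-filling, with a jump of at least $2\mu_*$ in the chemical potential.

In summary, the metal-insulator transition at $J=0$ found in Ref. [4] does not depend on unconstrained hopping. It occurs for both signs of $J$ with a true Fermi sea, in any dimension, when the impurities are subject to an arbitrarily weak staggered field or an arbitrarily weak rotation-invariant exchange of infinite range. With the field, the insulator persists for all $J\neq0$ on every bipartite lattice, with an explicit gap at any size. With the exchange, it persists for all $J\neq0$ on the chain. We have not proved a gap at all couplings for $H_0$ itself, since our bounds are not uniform as $h$ or $g$ tends to zero. For the chain, that problem is reduced to showing that the staggered susceptibility of the impurities is finite.

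---

[1] H. Tsunetsugu, M. Sigrist and K. Ueda, Rev. Mod. Phys. **69**, 809 (1997).

[2] C. C. Yu and S. R. White, Phys. Rev. Lett. **71**, 3866 (1993); N. Shibata, T. Nishino, K. Ueda and C. Ishii, Phys. Rev. B **53**, R8828 (1996).

[3] F. F. Assaad, Phys. Rev. Lett. **83**, 796 (1999); S. Capponi and F. F. Assaad, Phys. Rev. B **63**, 155114 (2001).

[4] D. F. Wang and C. Gruber, *Exactly solvable Kondo lattice model*, arXiv:cond-mat/9409010.

[5] W.-W. Yang, J. Zhao, H.-G. Luo and Y. Zhong, *Exactly solvable Kondo lattice model in anisotropic limit*, arXiv:1903.05295.

[6] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[7] T. Yanagisawa and Y. Shimoi, Phys. Rev. Lett. **74**, 4939 (1995); S.-Q. Shen, Phys. Rev. B **53**, 14252 (1996); H. Tsunetsugu, Phys. Rev. B **55**, 3042 (1997).

[8] G.-S. Tian, Phys. Rev. B **58**, 7612 (1998).

[9] N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

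[10] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[11] C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).

[12] C. Rayudu and J. Takahashi, *Spectral gap of Lee-Yang Hamiltonians*, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu and B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401.

[13] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942.

[14] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[15] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[16] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980).

[17] N. N. Bogolubov, Jr., Physica **32**, 933 (1966).
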